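\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_5}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Unit distance preservers with equilateral range]{No strictly convex three-dimensional space admits a unit distance preserving map onto an equilateral set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beckman--Quarles theorem says that a self-map of a Euclidean space of finite dimension at least two which preserves the distance one is an isometry. Aleksandrov's problem asks for which norms this remains true. Recently Qi, Liu and Li showed that it can fail for strictly convex norms in every dimension $d\geq4$. Their maps send the whole space onto an equilateral set, so that the chromatic number of the space equals its equilateral number. In dimension three they proved rigidity when there are no five equidistant points, and the other strictly convex spaces remained undecided. We prove that in every strictly convex three-dimensional space even the fractional chromatic number exceeds the equilateral number. In particular, five equidistant points force at least six colours, which is sharp. Consequently, among the dimensions $d\geq 2$, strictly convex counterexamples with equilateral range exist exactly for $d\geq4$. We do not settle Aleksandrov's problem in dimension three for maps with arbitrary range.
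\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X$ be a real normed space of finite dimension $d\geq2$, and let $S$ be its unit sphere. We call $X$ \emph{strictly convex} if $S$ contains no non-degenerate segment. A map $f\colon X\to X$ \emph{preserves unit distance} if
$$
\|x-y\|=1\;\;\Longrightarrow\;\;\|f(x)-f(y)\|=1\qquad(x,y\in X).
$$
No injectivity, surjectivity or regularity is required. A set is \emph{equilateral} if its points have mutual distances one, and \emph{independent} if no two of its points have distance one. The \emph{equilateral number} $e(X)$ is the largest size of an equilateral set. The \emph{chromatic number} $\chi(X)$ is the least number of independent sets that cover $X$. Clearly $\chi(X)\geq e(X)$.

The study of unit distance preservers goes back to the following result from 1953.

\begin{theorem}[Beckman--Quarles, \cite{BQ}]\label{thm:BQ}
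If $X$ is Euclidean, then every unit distance preserving map $f\colon X\to X$ is an isometry.
\end{theorem}

Aleksandrov's problem asks for which norms the conclusion of Theorem \ref{thm:BQ} holds. Geh\'er \cite{G} verified it for a class of planes that contains all strictly convex ones. In a recent paper Qi, Liu and Li completed the planar case, and obtained the next two theorems in higher dimensions.

\begin{theorem}[Qi--Liu--Li, \cite{QLL}]\label{thm:QLL3}
Let $X$ be strictly convex and three-dimensional. If $X$ has no equilateral set of five points, then every unit distance preserving map $f\colon X\to X$ is an isometry.
\end{theorem}

\begin{theorem}[Qi--Liu--Li, {\cite[Theorem 5.1]{QLL}}]\label{thm:QLL4}
Let $d\geq4$ and $2d\leq m\leq2^{d-1}+1$. Then some strictly convex $d$-dimensional space admits a unit distance preserving retraction onto an equilateral set of $m$ points.
\end{theorem}

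The maps in Theorem \ref{thm:QLL4} are colourings in disguise. Indeed, $X$ admits a unit distance preserving self-map with equilateral range if and only if $\chi(X)=e(X)$. The fibres of such a map form a colouring with at most $e(X)$ colours, and conversely $e(X)$ colour classes can be sent to the points of a largest equilateral set. The colourings in question rest on the following result, in which \emph{typical} refers to Baire category in the space of norms.

\begin{theorem}[Alon--Buci\'c--Davies, \cite{ABD}]\label{thm:ABD}
A typical norm on $\R^d$ has chromatic number at most $2d$. There is a non-empty open set of norms whose chromatic number is at least $2d$.
\end{theorem}

These results lead to the question that we answer here.

\begin{problem}\label{prob}
In which dimensions is there a strictly convex space $X$ with $\chi(X)=e(X)$, that is, a counterexample to the conclusion of Theorem \ref{thm:BQ} whose range is equilateral?
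\end{problem}

There is none in the plane, and there is one for each $d\geq4$. A strictly convex three-dimensional space satisfies
\begin{equation}\label{eq:e}
e(X)\in\{4,5\}.
\end{equation}
The lower bound is due to Petty \cite{P}, and for the upper bound see Sch\"urmann and Swanepoel \cite{SS}. The value five does occur, even for smooth norms \cite{LM}. Theorem \ref{thm:QLL3} disposes of the case $e(X)=4$, so Problem \ref{prob} comes down to the following: \emph{can a strictly convex three-dimensional space with five equidistant points be coloured with five colours?}

Let us indicate why the usual argument does not decide this. Suppose that $p$ and $q$ both have distance one from the vertices of an equilateral triangle. With four colours, $p$ and $q$ must receive the same colour, and a Moser spindle yields a contradiction. With five colours nothing is forced unless an equilateral set of five points is present. In the proof of Theorem \ref{thm:ABD} the lower bound for $d=3$ comes from two such sets that share four points and are placed in a special way. A general norm need not supply such a configuration, and its five-point equilateral sets need not move in a continuous family. Our main theorem shows that a single one of them is enough.

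\begin{theorem}\label{thm:main}
Let $X$ be a strictly convex three-dimensional real normed space. Then there is a finite set $F\subset X$ such that every independent subset of $F$ has fewer than $\#F/e(X)$ elements. In particular, the fractional chromatic number of $X$ is larger than $e(X)$, and if $X$ contains five equidistant points, then $\chi(X)\geq6$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\geq2$. A strictly convex $d$-dimensional space admitting a unit distance preserving self-map with equilateral range exists if and only if $d\geq4$.
\end{corollary}

Strict convexity cannot be dropped from Theorem \ref{thm:main}, since $\chi(\ell_\infty^3)=e(\ell_\infty^3)=8$. By Theorem \ref{thm:ABD}, the number six cannot be increased, as we explain at the end of the paper.

The proof is organised around the following notion.

\begin{definition}[Tight set]\label{def:tight}
Let $m\geq2$. A non-empty independent set $A\subset X$ is called $m$-tight if
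\begin{equation}\label{eq:tile}
\#\big(A\cap(x+K)\big)=1\qquad(x\in X)
\end{equation}
holds for every $m$-point set $K\subset X$ with $(K-K)\cap(A-A)=\{0\}$.
\end{definition}

Every equilateral set of $m$ points qualifies as $K$, but other sets may qualify too, and this is what we shall exploit. In Section \ref{sec:2} we show that an $e(X)$-tight set exists if Theorem \ref{thm:main} fails. Section \ref{sec:3} is topological. There we prove that the differences $p-q$, where $p$ and $q$ lie at distance one from the vertices of a common equilateral triangle, separate the short vectors from the long ones. Section \ref{sec:4} is algebraic, and shows that one equilateral set of five points forces a $5$-tight set to have a non-zero period of norm less than one. Modulo that period many further five-point sets behave as if they were equilateral. In Section \ref{sec:proof} we see that they produce a connected set of periods, which is impossible.

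\section{Some preliminary results}\label{sec:2}

In the rest of the paper $X$ is strictly convex and three-dimensional. For $A\subset X$ we denote its group of periods by
$$
\Per(A):=\{v\in X\colon A+v=A\}.
$$
A set is \emph{totally disconnected} if it has no connected subset with more than one point.

\begin{lemma}\label{lem:per}
If $A$ is non-empty and independent, then $\Per(A)$ contains no unit vector and is totally disconnected.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that $\Per(A)$ has a connected subset with more than one point. After a translation by a period, this subset contains $0$. The norm then takes the value $1/n$ on it for some positive integer $n$, and $n$ times the corresponding period is a unit vector.
\end{proof}

The next lemma uses the standard passage from finite sets to invariant measures.

\begin{lemma}\label{lem:tight}
Let $m=e(X)$. Assume that every finite set $F\subset X$ has an independent subset with at least $\#F/m$ elements. Then $X$ contains an $m$-tight set.
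\end{lemma}

\begin{proof}
Let $\Omega\subset\{0,1\}^X$ be the compact space of all independent sets. The group $X$ acts on it by translations. For $x\in X$ the set $E_x:=\{A\in\Omega\colon x\in A\}$ is closed and open.

Finitely generated subgroups of $X$ are free abelian. Taking large boxes in them, we obtain a net of non-empty finite sets $F$ with
$$
\#\big(F\,\triangle\,(F+v)\big)/\#F\to0\qquad(v\in X).
$$
For any choice of $A_F\in\Omega$, every weak$^*$ cluster point of the measures
$$
\frac1{\#F}\sum_{x\in F}\delta_{A_F-x}
$$
is an invariant regular Borel probability measure. In particular, each non-empty closed invariant subset of $\Omega$ carries such a measure. If we choose $A_F\subset F$ with $\#A_F\geq\#F/m$, then we get an invariant measure $\nu$ with $\nu(E_0)\geq1/m$.

Fix an equilateral set $K_0$ of $m$ points. The sets $E_k$ $(k\in K_0)$ are disjoint and have measure at least $1/m$ each. Their union is closed and has full measure, so it contains the support of $\nu$. The support is a non-empty closed invariant set, hence it contains a minimal such set $\Omega_0$.

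Let $\nu_0$ be an invariant regular probability measure on $\Omega_0$. By minimality its support is $\Omega_0$. Since the sets $E_k$ $(k\in K_0)$ partition $\Omega_0$, we have $\nu_0(E_x)=1/m$ for all $x\in X$.

We claim that every $A\in\Omega_0$ is $m$-tight. It meets $K_0$, so it is non-empty. Let $K$ be as in Definition \ref{def:tight}. The translates of $A$ are dense in $\Omega_0$, so $A'-A'\subset A-A$ holds for all $A'\in\Omega_0$. Thus the sets $E_k\cap\Omega_0$ $(k\in K)$ are disjoint. Their union is closed and has full $\nu_0$-measure, hence equals $\Omega_0$. Applying this to $A-x\in\Omega_0$ gives \eqref{eq:tile}.
\end{proof}

We continue with a case of Szegedy's periodicity theorem for tiles of prime size \cite{Sz}, together with its short proof.

\begin{lemma}\label{lem:szegedy}
If $A\subset X$ and a five-point set $K$ satisfy \eqref{eq:tile}, then $5(k-k')\in\Per(A)$ for all $k,k'\in K$.
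\end{lemma}

\begin{proof}
For integer-valued functions on $X$ put $(\tau_v h)(x):=h(x+v)$, and let $Q:=\sum_{k\in K}\tau_k$. Then \eqref{eq:tile} reads $Q1_A=1$, so $Q^51_A=5^4$. The translations commute, so $Q^5\equiv\sum_{k\in K}\tau_{5k}\pmod5$. Therefore
$$
\sum_{k\in K}1_A(x+5k)\equiv0\pmod5\qquad(x\in X).
$$
Five numbers from $\{0,1\}$ whose sum is divisible by five are all equal, and the claim follows.
\end{proof}

The following restriction on the shape of a five-point equilateral set is known, see \cite{SS} and \cite[Section 3]{Y}. We include the argument for completeness.

\begin{lemma}\label{lem:shape}
Let $K$ be an equilateral set of five points. Suppose that $\sum_{k\in K}c_kk=0$, where the positive coefficients add up to $1$ and the negative ones add up to $-1$. Then
\begin{equation}\label{eq:balance}
\max_k c_k-\min_k c_k<1.
\end{equation}
Consequently we can write $K=\{p,q,a,b,z\}$ so that
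\begin{equation}\label{eq:radon}
sp+(1-s)q=\lambda_aa+\lambda_bb+\lambda_zz,
\end{equation}
where $\frac12\leq s<1$, $\lambda_a+\lambda_b+\lambda_z=1$ and $0<\lambda_a,\lambda_b,\lambda_z<1-s$.
\end{lemma}

\begin{proof}
Let the largest coefficient belong to $k'$ and the smallest to $k''$. Choose a norm one functional $\varphi$ with $\varphi(k'-k'')=1$, and set $\ell(x):=\varphi(x-k'')$. By strict convexity $\varphi<1$ at every unit vector other than $k'-k''$. Hence $\ell(k')=1$, $\ell(k'')=0$, and $0<\ell<1$ at the other three points of $K$. From $\sum_kc_k\ell(k)=0$ we get
$$
c_{k'}\leq\sum_{c_k>0}c_k\ell(k)=\sum_{c_k<0}|c_k|\ell(k)\leq1-|c_{k''}|.
$$
Equality throughout would mean that only $c_{k'}$ and $c_{k''}$ are non-zero, and then $k'=k''$. This proves \eqref{eq:balance}.

Five points in a three-dimensional space always satisfy a relation of the above kind. If it has $i$ positive and $j$ negative coefficients, then \eqref{eq:balance} gives $1/i+1/j<1$. As $i+j\leq5$, we obtain $\{i,j\}=\{2,3\}$. This gives \eqref{eq:radon}, and $\lambda_a,\lambda_b,\lambda_z<1-s$ is \eqref{eq:balance} again.
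\end{proof}

For $w\in X$ let
$$
C(w):=S\cap(w+S)
$$
be the set of points at distance one from both $0$ and $w$.

\begin{lemma}\label{lem:circle}
Let $0<\|w\|<2$. Then $C(w)$ misses the line $\R w$, and has exactly one point in each open half-plane bounded by this line. The point depends continuously on $w$ and the half-plane, so $C(w)$ is a simple closed curve. Moreover,
\begin{equation}\label{eq:axis}
\|a-tw\|\geq1-\tfrac12\|w\|\qquad(a\in C(w),\ t\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The two unit vectors on $\R w$ have distances $|1\pm\|w\||\neq1$ from $w$. Fix a half-plane bounded by $\R w$, and consider the chords of the unit ball that lie in it and are parallel to $w$. By strict convexity and symmetry, their length decreases continuously and strictly from $2$ to $0$ as they move away from $\R w$. A point $a$ of the half-plane lies in $C(w)$ exactly when $[a-w,a]$ is such a chord. This gives existence and uniqueness, and continuity follows from uniqueness and compactness.

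The convex function $t\mapsto\|a-tw\|$ equals $1$ at $t=0$ and $t=1$, so it is at least $1$ outside $[0,1]$. On $[0,1]$ it is at least $1-\min\{t,1-t\}\|w\|$ by the triangle inequality.
\end{proof}

Finally, we record a classical fact from dimension theory, see \cite[Chapters II and IV]{HW}.

\begin{lemma}\label{lem:HW}
Let $M$ be homeomorphic to the plane or to the two-dimensional sphere, and let $Z\subset M$ be compact and totally disconnected. Then $M\setminus Z$ is dense in $M$ and path connected.
\end{lemma}

\section{The structure of the set of apex vectors}\label{sec:3}

\begin{definition}[Apex vector]\label{def:apex}
We call $w\in X$ an apex vector if $w=0$, or if $C(w)$ contains an equilateral set of three points. The set of all apex vectors is denoted by $W$.
\end{definition}

The set $W$ is compact. In the Euclidean space it consists of the origin and the sphere of radius $\sqrt{8/3}$. For a general norm a triangle can have many apices, and $W$ can be much more complicated. The aim of this section is to show that it always retains a separation property of that sphere.

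We use the Brouwer degree $\deg(g,U)$ of a continuous map $g$ on an open subset $U$ of a plane, taken with respect to the value $0$. It is defined whenever the zeros of $g$ in $U$ form a compact set. It is additive in $U$. It is also constant in any continuous family over a compact interval, where the open sets may vary, provided that the total domain is open and the total zero set is compact. Looking for equilateral triangles on a closed curve by means of a degree is a classical device. What we need here is control of the side length, and it will come from counting modulo three.

\begin{lemma}\label{lem:separate}
Let $w\colon[0,1]\to X$ be continuous, with $\|w(0)\|<\frac23$ and $\|w(1)\|\geq2$. Then $w(t)\in W$ for some $t$.
\end{lemma}

\begin{proof}
Assume that the path avoids $W$. In particular it avoids $0$. Let $t_*$ be the first time at which its norm is $2$. Strict convexity gives $C(w(t_*))=\{w(t_*)/2\}$, so by compactness $\diam C(w(t))\to0$ as $t\nearrow t_*$. We stop the path shortly before $t_*$ and reparametrise it. Thus from now on
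$$
0<\|w(t)\|<2\quad(0\leq t\leq1),\qquad\|w(0)\|<\tfrac23,\qquad\diam C(w(1))<\tfrac12 .
$$
Complete $w(t)$ to a basis $w(t),e_1(t),e_2(t)$ that depends continuously on $t$. For $\theta\in\R$ let $a_t(\theta)$ be the point of $C(w(t))$ in the half-plane
$$
\{rw(t)+r'(\cos\theta\,e_1(t)+\sin\theta\,e_2(t))\colon r\in\R,\ r'>0\}.
$$
By Lemma \ref{lem:circle}, it is continuous in $(t,\theta)$ and $2\pi$-periodic in $\theta$.

\emph{Step 1. Parametrising the inscribed triangles.}
Let
$$
\Delta:=\{\alpha\in\R^3\colon\alpha_i\geq0,\ \alpha_1+\alpha_2+\alpha_3=2\pi\}.
$$
For $\theta\in\R$ and $\alpha\in\Delta$ define $\theta_1,\dots,\theta_4$ by
$$
\theta_{i+1}-\theta_i=\alpha_i\quad(i=1,2,3),\qquad\theta_1+\theta_2+\theta_3=3\theta.
$$
Note that $\theta_4=\theta_1+2\pi$. The side lengths of the corresponding triangle are
$$
\sigma_i(t,\theta,\alpha):=\|a_t(\theta_{i+1})-a_t(\theta_i)\|\qquad(i=1,2,3).
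$$
Since $w(t)\notin W$, the map $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ omits the value $\one:=(1,1,1)$. By periodicity and compactness there is an $\varepsilon\in(0,\frac1{4\pi})$ such that $\eta:=\sigma+\varepsilon\alpha$ omits $\one$ as well. Put
$$
h:=\tfrac13(\eta_1+\eta_2+\eta_3),\qquad g:=\eta-h\one .
$$
Then $h>0$, and $g$ takes its values in the plane $H:=\one^\perp$. We identify the plane of $\Delta$ with $H$ by a translation. Observe that
\begin{equation}\label{eq:hne1}
g(t,\theta,\alpha)=0\;\;\Longrightarrow\;\;h(t,\theta,\alpha)\neq1 .
\end{equation}

\emph{Step 2. The triangles of side less than one have total degree one.}
On the side $\alpha_i=0$ of $\Delta$ we have $\eta_i=0$, hence $g_i<0$. The $i$th coordinate of $\alpha-\frac{2\pi}3\one$ is negative there too. So the linear homotopy between these two maps has no zero on the boundary of $\Delta$, and
$$
\deg\big(g(t,\theta,\cdot),\operatorname{int}\Delta\big)=1
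$$
for all $t$ and $\theta$. Now set
$$
U(t,\theta):=\{\alpha\in\operatorname{int}\Delta\colon h(t,\theta,\alpha)<1\},\qquad
D(t,\theta):=\deg\big(g(t,\theta,\cdot),U(t,\theta)\big).
$$
By \eqref{eq:hne1}, the zeros of $g$ with $h<1$ are the same as those with $h\leq1$. Hence $D$ is well defined and constant. For $t=1$ we have $\eta_i<\frac12+2\pi\varepsilon<1$ for every $i$, so $U(1,\theta)=\operatorname{int}\Delta$. Therefore
\begin{equation}\label{eq:D1}
D(0,\theta)=1\qquad(\theta\in\R).
\end{equation}

\emph{Step 3. At $t=0$ each such triangle has a distinguished side.}
Let $\alpha\in U(0,\theta)$ be a zero of $g(0,\theta,\cdot)$, and write $a_i:=a_0(\theta_i)$. All $\eta_i$ are equal to $h<1$, so the triangle $a_1a_2a_3$ has diameter less than one. We claim that $\alpha_i>\pi$ for some $i$.

Suppose that $\alpha_i\leq\pi$ for all $i$. Then the projections of $a_1,a_2,a_3$ along $w(0)$ contain the origin in their convex hull. In other words, some convex combination $o=\sum_j\lambda_ja_j$ lies on $\R w(0)$. Choose $i$ with $\lambda_i\geq\frac13$. Then
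$$
\|a_i-o\|\leq\sum_{j\neq i}\lambda_j\|a_i-a_j\|\leq\tfrac23 .
$$
On the other hand, \eqref{eq:axis} gives $\|a_i-o\|\geq1-\frac12\|w(0)\|>\frac23$. This proves the claim.

\emph{Step 4. Counting modulo three.}
The open sets $U_i(\theta):=\{\alpha\in U(0,\theta)\colon\alpha_i>\pi\}$, $i=1,2,3$, are disjoint. By Step 3 they cover the zeros in $U(0,\theta)$. Hence the degrees
$$
D_i:=\deg\big(g(0,\theta,\cdot),U_i(\theta)\big)
$$
are well defined and independent of $\theta$, and $D_1+D_2+D_3=1$ by \eqref{eq:D1}.

Let $\rho(x_1,x_2,x_3):=(x_2,x_3,x_1)$. Replacing $(\theta_1,\theta_2,\theta_3)$ by $(\theta_2,\theta_3,\theta_4)$ relabels the same triangle, and shows that
$$
\eta\big(0,\theta+\tfrac{2\pi}3,\rho\alpha\big)=\rho\,\eta(0,\theta,\alpha).
$$
So $\rho$ maps $U_i(\theta)$ onto $U_{i-1}(\theta+\frac{2\pi}3)$, with indices modulo three, and it conjugates the corresponding maps $g$. As $\rho$ acts on $H$ by a rotation, we conclude that $D_1=D_2=D_3$. Thus $1=3D_1$, a contradiction.
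\end{proof}

\section{The structure of tight sets in the presence of five equidistant points}\label{sec:4}

In this section we show that a $5$-tight set has a short period as soon as $X$ contains five equidistant points. We begin with the finite problem behind this. Let $e_1,\dots,e_4$ be the standard basis of $\F^4$, and let $V:=\{0,e_1,e_2,e_3,e_4\}$. The next lemma is the known uniqueness of the tiling by the five-point semi-cross, see Horak and Kim \cite[Corollary 33]{HK}. We give a direct proof.

\begin{lemma}\label{lem:cross}
Suppose that $T\subset\F^4$ meets every translate of $V$ in exactly one point. Then
$$
T=\{n\in\F^4\colon\xi\cdot n=c\}
$$
for some $c\in\F$ and a unique $\xi\in\F^4$ with $\xi_1=1$. Moreover, $0,\xi_1,\xi_2,\xi_3,\xi_4$ are pairwise different.
\end{lemma}

\begin{proof}
Double counting gives $\#T=125$. Let $Q:=\sum_{v\in V}\tau_v$, acting on integer-valued functions on $\F^4$. Then $Q^21_T=5$ and $Q^2\equiv\sum_{v\in V}\tau_{2v}\pmod2$. So every translate of $2V$ contains an odd number of points of $T$. The average of these numbers is one, hence they all equal one. Since $\F\setminus\{0\}=\{\pm1,\pm2\}$, we obtain that
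\begin{equation}\label{eq:directions}
\text{no two points of $T$ differ by a non-zero multiple of $v-v'$}\qquad(v,v'\in V,\ v\neq v').
\end{equation}
In particular each of the $125$ lines parallel to $e_1$ contains exactly one point of $T$. Thus $T$ is the graph $n_1=G(n_2,n_3,n_4)$ of a function $G\colon\F^3\to\F$.

Let $\psi\colon\F\to\F$ be obtained from $G$ by fixing all variables except $n_j$. Applying \eqref{eq:directions} to $e_j$ and to $e_j-e_1$, we see that both $\psi(t)$ and $\psi(t)+t$ are permutations of $\F$. Write $\psi$ as a polynomial of degree at most four. Recall that $\sum_{t\in\F}t^i$ is $0$ for $0\leq i\leq3$, and is $-1$ for $i=4$. From $\sum_t\psi(t)=0$ we infer that $\psi$ has no term of degree four. Next,
$$
2\sum_tt\psi(t)=\sum_t(\psi(t)+t)^2-\sum_t\psi(t)^2-\sum_tt^2=0,
$$
so it has no term of degree three. A polynomial of degree two is not injective on $\F$. Hence $\psi$ is affine, with non-zero slope.

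It follows that $G$ is a polynomial of degree at most one in each variable, and that its three partial derivatives have no zeros. These derivatives again have degree at most one in each variable. A non-constant polynomial of this kind has a zero, as one sees by fixing all variables but one suitably. So the derivatives are constant, $G$ is affine, and $T$ has the stated form. Finally, $T$ meets each translate of $V$ once precisely when $v\mapsto\xi\cdot v$ is a bijection from $V$ onto $\F$.
\end{proof}

Lemma \ref{lem:cross} describes a tight set on each coset of the group generated by an equilateral set. A priori the direction $\xi$ could vary from coset to coset. Independence prevents this.

\begin{lemma}\label{lem:label}
Let $K\subset X$ be an equilateral set of five points, and let $A$ be an independent set that satisfies \eqref{eq:tile}. Then the points of $K$ can be labelled as $k_i$ $(i\in\F)$ in such a way that
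$$
k_i+k_j-k_{i'}-k_{j'}\in\Per(A)\qquad\text{whenever }i+j=i'+j'\text{ in }\F.
$$
\end{lemma}

\begin{proof}
Write $K=\{y_0,\dots,y_4\}$, and put $L(n):=\sum_{i=1}^4n_i(y_i-y_0)$ for $n\in\Z^4$. By Lemma \ref{lem:szegedy} we have $L(5\Z^4)\subset\Per(A)$. So for every $x\in X$ the set
$$
T_x:=\{n\in\Z^4\colon x+L(n)\in A\}
$$
may be regarded as a subset of $\F^4$. By \eqref{eq:tile} it satisfies the hypothesis of Lemma \ref{lem:cross}. Let $\xi(x)$ be the vector given by that lemma.

If $\|x-x'\|=1$, then $x+L(n)$ and $x'+L(n)$ cannot both lie in $A$. Hence the affine hyperplanes $T_x$ and $T_{x'}$ are disjoint. They are therefore parallel, that is, $\xi(x)=\xi(x')$. Every vector of $X$ is a finite sum of unit vectors, so $\xi(x)=\xi$ does not depend on $x$.

Now let $n\in\Z^4$ satisfy $\xi\cdot n=0$ in $\F$. Then for all $x\in X$ we have
$$
x\in A\iff0\in T_x\iff n\in T_x\iff x+L(n)\in A,
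$$
so $L(n)\in\Per(A)$. It remains to give $y_0$ the label $0$, and $y_i$ the label $\xi_i$ for $i=1,\dots,4$.
\end{proof}

We can now combine the labelling with the shape of $K$.

\begin{lemma}\label{lem:short}
Under the assumptions of Lemma \ref{lem:label}, there is a $\mu\in\Per(A)$ with $\frac13<\|\mu\|<1$.
\end{lemma}

\begin{proof}
Write $K=\{p,q,a,b,z\}$ as in Lemma \ref{lem:shape}, and label $K$ as in Lemma \ref{lem:label}. Let $i$ and $j$ be the labels of $p$ and $q$. The element $(i+j)/2\in\F$ differs from both, so after permuting $a,b,z$ we may assume that it is the label of $z$. The sum of all elements of $\F$ is zero, hence the labels of $a$ and $b$ add up to $-3(i+j)/2=i+j$. Therefore
$$
v:=p+q-a-b\in\Per(A).
$$
We have $v\neq0$, since otherwise the coefficients $\frac12,\frac12,-\frac12,-\frac12,0$ would violate \eqref{eq:balance}.

Eliminating $p$ by means of \eqref{eq:radon} gives
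$$
v=\frac{2s-1}{s}\,q+\frac{\lambda_z}{s}\,z-\Big(1-\frac{\lambda_a}{s}\Big)a-\Big(1-\frac{\lambda_b}{s}\Big)b .
$$
The first two coefficients are non-negative, the last two are negative, and the four add up to zero. So $v$ is $(2s-1+\lambda_z)/s$ times a difference of two points of the convex hull of $K$. This convex hull has diameter one, and $\lambda_z<1-s$. Hence
$$
0<\|v\|\leq\frac{2s-1+\lambda_z}{s}<1 .
$$
Let $\mu$ be the first positive integer multiple of $v$ whose norm exceeds $\frac13$. Either $\mu=v$ or $\|\mu\|\leq\frac23$, and in both cases $\|\mu\|<1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m:=e(X)$, and suppose that no finite set has the stated property. By Lemma \ref{lem:tight} there is an $m$-tight set $A$. Its group of periods $P:=\Per(A)$ is totally disconnected and contains no unit vector, by Lemma \ref{lem:per}. In view of \eqref{eq:e} there are two cases. In each of them we shall find a path that contradicts Lemma \ref{lem:separate}.

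\emph{Case 1. When $m=4$.}
Let $w\in W\setminus\{0\}$, and let $\{a_1,a_2,a_3\}\subset C(w)$ be equilateral. Both $\{a_1,a_2,a_3,0\}$ and $\{a_1,a_2,a_3,w\}$ are equilateral, so both satisfy \eqref{eq:tile}. Thus each of the statements $x\in A$ and $x+w\in A$ is equivalent to $x+a_1,x+a_2,x+a_3\notin A$. This shows that $W\subset P$, so $W$ is totally disconnected.

Let $M$ be a plane through the origin. By Lemma \ref{lem:HW}, the set $M\setminus W$ is dense in $M$ and path connected. It therefore contains a path from a vector of norm less than $\frac23$ to a vector of norm greater than $2$, which is impossible.

\emph{Case 2. When $m=5$.}
Every equilateral set of five points satisfies \eqref{eq:tile}. So Lemma \ref{lem:short} provides a period $\mu\in P$ with $\frac13<\|\mu\|<1$. Consider the spheres
$$
S_n:=n\mu+S\qquad(n=1,2,\dots).
$$
None of them contains $0$, because $P$ contains no unit vector. We claim that
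\begin{equation}\label{eq:5w}
5w\in P\qquad(w\in W\cap S_n).
\end{equation}
Let $w\in W\cap S_n$, choose an equilateral set $\{a_1,a_2,a_3\}\subset C(w)$, and put
$$
K':=\{0,w,a_1,a_2,a_3\}.
$$
This set has five points, and its non-zero differences are unit vectors or $\pm w$. No unit vector lies in $A-A$. Nor does $w$: if $x,x+w\in A$, then also $x+w-n\mu\in A$, and this point has distance one from $x$. Hence $(K'-K')\cap(A-A)=\{0\}$. Since $A$ is $5$-tight, $K'$ satisfies \eqref{eq:tile}, and Lemma \ref{lem:szegedy} yields \eqref{eq:5w}.

By \eqref{eq:5w}, the compact set $W\cap S_n$ is totally disconnected. Lemma \ref{lem:HW} shows that $S_n\setminus W$ is dense in $S_n$ and path connected. Moreover,
$$
S_n\cap S_{n+1}=n\mu+C(\mu)
$$
is a simple closed curve by Lemma \ref{lem:circle}, so it is not contained in $W$. Consequently the set
$$
N:=\bigcup_{n\geq1}(S_n\setminus W)
$$
is path connected.

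The sphere $S_1$ contains the vector $\mu-\mu/\|\mu\|$, whose norm is $1-\|\mu\|<\frac23$. By density, $N$ contains a vector of norm less than $\frac23$. It is also unbounded. Thus $N$ contains a path from a vector of norm less than $\frac23$ to a vector of norm greater than $2$. As $N$ is disjoint from $W$, this contradicts Lemma \ref{lem:separate}.

We have shown that the required finite set $F$ exists. The fractional chromatic number of a finite graph is at least its number of vertices divided by its independence number. So that of the unit distance graph on $F$ exceeds $e(X)$, and $\chi(X)\geq e(X)+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $d\geq4$ apply Theorem \ref{thm:QLL4} with $m=2d$. For $d=2$ every unit distance preserving self-map of a strictly convex space is an isometry \cite{G}, so its range is not equilateral. For $d=3$ a map with equilateral range would give $\chi(X)=e(X)$, contrary to Theorem \ref{thm:main}.
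\end{proof}

We end with two remarks. First, a typical norm is strictly convex, so Theorems \ref{thm:ABD} and \ref{thm:main} show that a typical norm on $\R^3$ has chromatic number exactly six whenever it has five equidistant points. All norms in the open set constructed in \cite{ABD} for $d=3$ have such points. Hence the bound in Theorem \ref{thm:main} is attained.

Second, let us state precisely what remains of Aleksandrov's problem for strictly convex three-dimensional spaces. By Theorem \ref{thm:QLL3} and \cite[Theorem 3.6]{QLL}, a counterexample would have $e(X)=5$ and would admit a unit distance preserving self-map with bounded range. Preimages of independent sets under such a map are independent. So, by Theorem \ref{thm:main}, the unit distance graph on that range would have fractional chromatic number greater than five, although it contains no six equidistant points. Our argument does not exclude ranges of this kind.

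\end{document}
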